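\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\cc}{\mathbf C}
\newcommand{\rr}{\mathbf R}
\newcommand{\db}{\overline\partial}
\newcommand{\pd}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\del}{\delta}
\newcommand{\e}{\epsilon}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Lip}{\mathrm{Lip}}

\title[The $1/2$ estimate for $\overline\partial$ on $a_q$ domains]
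{A short proof of the $1/2$ estimate for $\overline\partial$
on $a_q$ domains with $C^2$ boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $D$ be a relatively compact $C^2$ domain in a complex manifold of dimension
$n$ whose Levi form has at least $n-q$ positive or at least $q+1$ negative
eigenvalues at every boundary point. We give a short proof that a $\db$-exact
$(0,q)$ form in the H\"older--Zygmund space $\La^r(D)$ has a primitive in
$\La^{r+1/2}(D)$. Gong proved this for $r>1$, under the further assumption
$\pd D\in\La^{r+5/2}$ when $q>1$ and concave points are present. Our argument
covers all $q\geq1$ and $r>0$ with $C^2$ boundary, and it differentiates the
Cauchy--Fantappi\`e kernel only once.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $X$ be an $n$-dimensional complex manifold, $V$ a holomorphic vector bundle
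on $X$, and $D\Subset X$ a domain with $C^2$ boundary. For $1\leq q\leq n$, the
\emph{condition $a_q$} asks that at each point of $\pd D$ the Levi form have at
least $n-q$ positive eigenvalues (a \emph{convex} point) or at least $q+1$
negative eigenvalues (a \emph{concave} point). Fix an open set $\cU$ with
$D\Subset\cU\Subset X$ and a function $\rho\in C^2(\ov\cU)$ such that
$D=\{\rho<0\}$, $\ov D=\{\rho\leq0\}$, and $d\rho\neq0$ on $\pd D$. We write
$\La^r_{(0,q)}(D,V)$ for the $V$-valued $(0,q)$ forms of H\"older--Zygmund class
$\La^r$ on $D$, and $|\cdot|_{D,r}$ for the norm; see Section~\ref{sec:spaces}.

We prove the following theorem.

\begin{thm}\label{main}
Assume that $D$ has $C^2$ boundary and satisfies the condition $a_q$. There is a
linear operator $H_q$, independent of $r$, such that for every $r>0$
\[
H_q\colon\La^r_{(0,q)}(D,V)\cap\db L^2_{loc}(D,V)\to\La^{r+1/2}_{(0,q-1)}(D,V),
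\]
and
\[
\db H_qf=f,\qquad |H_qf|_{D,r+1/2}\leq C_r|f|_{D,r}.
\]
In particular, $H_qf\in C^\infty(\ov D)$ if $f\in C^\infty(\ov D)$. The constants
are stable: there exist $\e_0>0$ and a choice of the $C_r$ that serves all
domains $\{\tilde\rho<0\}$ with $\|\tilde\rho-\rho\|_{C^2(\ov\cU)}<\e_0$.
\end{thm}

This contains the main result of Gong \cite[Thm.~1.1]{G-aq}, in which $r>1$ and
one of the following is assumed: $q=1$; all boundary points are convex; or
$\pd D\in\La^{r+5/2}$. It also contains \cite[Thm.~1.2]{G-aq}, which treats
$q\geq2$ and $C^2$ boundary for large $r$, with a loss of $5/2$ derivatives.

\medskip

Let us recall some earlier work. On strictly pseudoconvex domains in $\cc^n$, the
$C^{1/2}$ estimate is due to Henkin--Romanov \cite{HR}. The $C^{k+1/2}$ estimates
for sufficiently smooth boundary are due to Siu \cite{Siu} and Lieb--Range
\cite{LR}. For $C^2$ boundary, the gain of $1/2$ in $\La^r$ was found by Gong
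\cite{G-spc} for $r>1$ and extended to $r>0$ by Shi--Yao \cite{SY}, who brought
Rychkov's extension operator \cite{Ry} into the subject. On $a_q$ domains, the
$L^2$ theory goes back to H\"ormander \cite{Ho}. Sharp estimates for smooth
boundary were obtained by Beals--Greiner--Stanton \cite{BGS}, and integral
formulas were developed by Henkin--Leiterer \cite{HL}. Following \cite{G-aq},
Gong--Shi \cite{GS1,GS2} constructed global homotopy formulas. The one in
\cite{GS2} gains $1/2$ derivative on $\La^r$, $r>0$, when $\pd D\in\La^{r+3}$.
Here we deal only with closed forms and do not construct a homotopy formula.

\medskip

Near a concave point the integral kernel contains $\nabla^2\rho(z)$, where $z$ is
the free variable. Estimating many derivatives of the solution through the kernel
therefore uses many derivatives of $\rho$. We avoid this by placing the
derivatives on a mollifier. Let $S_j$ be a smoothing operator at scale
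$\del=2^{-j}$ whose kernel is supported in a cone, so that it samples only points
further inside $D$. Then $(S_{j+1}-S_j)f$ is $\db$-closed on a local
$\del$-neighborhood of $D$ and has size $\del^r$. We solve the $\db$-equation for
this form by an operator $T_\del$, built from $\rho$ mollified at scale
$\sqrt\del$. All we need from $T_\del$ is a Lipschitz bound with a factor
$\del^{-1/2}$. The local solution is
\[
u=\sum_{j\geq0}Q_j\,T_{2^{-j}}\,(S_{j+1}-S_j)f,
\]
where $Q_j$ is a quadratic polynomial in $S_j,S_{j+1}$ that gains a factor $\del$
on Lipschitz functions. The $j$-th term has size
$\del\cdot\del^{-1/2}\cdot\del^r$ and is smooth at scale $\del$. Hence
$u\in\La^{r+1/2}$.

There are two further simplifications. First, we localize with cut-off functions
instead of intersecting $D$ with auxiliary domains. One formula then covers convex
and concave points, and its error term is $\db$-closed because $t^{-n}$ is a limit
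of polynomials on a half-plane. Second, the same formula in degree $q-1$ gives
the approximation theorem needed to pass from local to global solutions. As a
result, the commutator estimates, Hartogs extension, weighted $L^2$ theory,
elliptic estimates and Nash--Moser iteration of \cite{G-aq} are not needed. We
quote only textbook facts: Koppelman's identities, the description of $\La^r$ by
interpolation, a moment lemma of Stein, the Riesz theory of compact operators, and
the Dolbeault isomorphism.

Several ingredients are borrowed. Apart from the mollification, our Leray maps are
those of \cite{HL,G-aq}. The reproducing formula with kernels supported in a cone
is a variant of Rychkov's \cite{Ry}, and one-sided smoothing also appears in
\cite{GS1}. Solving $\db$ on a sequence of thin neighborhoods goes back to
Dufresnoy \cite{Du}, and mollified defining functions are used in
\cite[Sect.~9]{G-aq}. The global step follows the bumping method of
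Andreotti--Grauert \cite{AG} (see also \cite{Ke,HL}), together with a Riesz
decomposition as in \cite{GS2}. Our contribution is to put the solution operator
between the two factors of the reproducing formula, with a different kernel at
each scale.

\medskip

Section~\ref{sec:formula} derives the local formula, and Section~\ref{sec:spaces}
constructs the operators $S_j$. The local estimate is proved in
Section~\ref{sec:local}, and Theorem~\ref{main} in Section~\ref{sec:global}.

\section{A local formula for convex and concave points}\label{sec:formula}

Let $B_t=\{z\in\cc^n\colon|z|<t\}$ and $a\cdot b=\sum a_jb_j$. We denote by
$\langle\cdot,\cdot\rangle$, $\nabla$, $\nabla^2$ the real scalar product,
gradient and Hessian on $\cc^n=\rr^{2n}$; Hessians are measured in the operator
norm. For $I\subset\{1,\dots,n\}$, put $|w_I|^2=\sum_{j\in I}|w_j|^2$. The word
\emph{closed} always means $\db$-closed in the sense of distributions.

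\begin{defn}\label{adm}
Let $0<c\leq1$ and $\kappa=c/400$. A real function $\rho\in C^2(B_2)$ is
\emph{admissible}, with constant $c$, if $\rho(0)\leq\kappa$ and the following
inequalities hold on $B_2$:
\begin{gather}
\label{adm1}|\nabla\rho-\nu|\leq1/10,\qquad|\nabla^2\rho|\leq1,\\
\label{adm2}\tfrac\sigma2\nabla^2\rho(w,w)+|w_I|^2\geq c|w|^2,\qquad w\in\cc^n.
\end{gather}
Here $\nu$ is a fixed unit vector, and either $\sigma=1$ and $\#I=q-1$ (the
\emph{convex case}), or $\sigma=-1$ and $\#I=n-q-2$ (the \emph{concave case}).
We set $D_\rho=\{z\in B_2\colon\rho(z)<0\}$.
\end{defn}

\begin{lemma}\label{chart}
Let $D$ and $\rho$ be as in Theorem~$\ref{main}$ and let $p\in\ov D$. There are
arbitrarily small holomorphic charts $U\cong B_2$ centered at $p$, each with
constants $c,\e>0$, having the following properties. The coordinates and a
holomorphic frame of $V$ are defined near $\ov U$. If
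$\|\tilde\rho-\rho\|_{C^2}<\e$, then $U\cap\{\tilde\rho<0\}=D_{\rho^1}$ for some
$\rho^1$ that is admissible with constant $c$.
\end{lemma}

We call such a $U$ an \emph{admissible chart}, and write $U'$ for its subset
$B_\kappa$.

\begin{proof}
If $p\in D$, take $U\Subset D$ and $\rho^1=\langle\nu,z\rangle+|z|^2/100-3$.

Let $p\in\pd D$. Put $\sigma=1$ if $p$ is convex and $\sigma=-1$ if $p$ is
concave. At $p$, the complex Hessian of $\rho+\lambda\rho^2$ is that of $\rho$
plus $2\lambda|\pd\rho|^2$. For $\sigma\lambda$ large it has at least $n-q+1$
positive eigenvalues in the first case, and at least $q+2$ negative ones in the
second. Diagonalize it by a linear change of coordinates. Since
$\pd\rho(p)\neq0$, a quadratic holomorphic change of coordinates removes the
pluriharmonic quadratic terms. For some $a>0$ we get
\[
a(\rho+\lambda\rho^2)=\langle\nu,z\rangle+\sum\lambda_j|z_j|^2+o(|z|^2),\qquad
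\sigma\lambda_j>0\ \text{ for }j\notin I,
\]
with $\nu$ and $I$ as in Definition~\ref{adm}. Let
$\rho^1(z)=t^{-1}a(\rho+\lambda\rho^2)(tz)$. As $t\to0^+$, uniformly on
$\ov{B_2}$,
\[
\nabla\rho^1=\nu+O(t),\qquad
\tfrac12\nabla^2\rho^1(w,w)=t\sum\lambda_j|w_j|^2+o(t)|w|^2.
\]
Fix a small $t$ and let $c=\frac t2\min_{j\notin I}\sigma\lambda_j$. Then
$1+\lambda\rho>0$ on the closed chart, and the inequalities in
Definition~\ref{adm} are strict on $\ov{B_2}$ (for $w\neq0$). Both facts persist
when $\rho$ is replaced by a nearby $\tilde\rho$.
\end{proof}

From here to the end of Section~\ref{sec:local}, $\rho$ is an admissible function
on $B_2$. The constants implied by $\lesssim$ and $O(\cdot)$ depend only on $n$,
$c$, and the orders of the norms involved.

We recall Koppelman's identities. For a smooth map $g(z,\zeta)$ with values in
$\cc^n$, put
\begin{gather*}
w=\zeta-z,\qquad\Phi=g\cdot w,\qquad
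\omega^0=\frac{\ov w\cdot d\zeta}{2\pi i|w|^2},\qquad
\omega^1=\frac{g\cdot d\zeta}{2\pi i\,\Phi},\\
\Om^j=\omega^j\wedge(\db\omega^j)^{n-1},\qquad
\Om^{01}=\omega^0\wedge\omega^1\wedge
\sum_{a+b=n-2}(\db\omega^0)^a\wedge(\db\omega^1)^b,
\end{gather*}
where $\db$ acts on both $z$ and $\zeta$. For a smooth $(0,k)$ form $F$ with
compact support, let
\[
\cB F=\int_\zeta\Om^0\wedge F,\qquad\cA F=\int_\zeta\Om^1\wedge F,\qquad
\cC F=\int_\zeta\Om^{01}\wedge F,
\]
the $\zeta$-differentials being moved to the front before integrating. The form
$\cB F$ is smooth on $\cc^n$. The forms $\cA F$ and $\cC F$ are defined and smooth
on the set of $z$ for which $\Phi(z,\cdot)$ has no zero on $\supp F$. We have
\begin{align}
\label{BM}F&=\db\cB F+\cB\db F,\\
\label{Kop}\cB F&=\cA F+\db\cC F-\cC\db F.
\end{align}
The first is the Bochner--Martinelli--Koppelman formula. The second holds on the
set just described, by Stokes' theorem and Koppelman's lemma
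$\db\Om^{01}=\Om^0-\Om^1$. See \cite[Sect.~11.1]{CS}.

We now choose a map $g$ for each scale $0<\del\leq1$. Let $\rho_\del$ be the
convolution of $\rho$ with a standard even, nonnegative mollifier supported in
$B_{\sqrt\del}$. On $B_1$, the function $\rho_\del$ still satisfies
\eqref{adm1}--\eqref{adm2}, and
\begin{equation}\label{moll}
|\rho_\del-\rho|\leq\del/2,\qquad|\nabla^3\rho_\del|\lesssim\del^{-1/2}.
\end{equation}
For $z,\zeta\in B_1$ define
\begin{equation}\label{leray}
g_j(z,\zeta)=2\frac{\pd\rho_\del}{\pd z_j}(\xi)+
\begin{cases}\ov w_j,&j\in I,\\0,&j\notin I,\end{cases}
\end{equation}
where $\xi=\zeta$ in the convex case and $\xi=z$ in the concave case. Thus
$\RE\Phi=\langle\nabla\rho_\del(\xi),w\rangle+|w_I|^2$. In both cases, Taylor's
formula at $\xi$ and \eqref{adm2} give
$\RE\Phi\geq\rho_\del(\zeta)-\rho_\del(z)+c|w|^2$. Hence
\begin{equation}\label{RePhi}
\RE\Phi\geq\frac\del2-\rho(z)+c|w|^2\quad\text{for }z\in B_1,\
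\zeta\in\Sigma:=B_1\cap\{\del\leq\rho_\del\leq2\del\}.
\end{equation}
If $|z|<16\kappa$ and $|\zeta|\geq1/2$, then $\rho(z)\leq19\kappa$ and
$c|w|^2\geq c/16=25\kappa$. So
\begin{equation}\label{far}
\RE\Phi\geq\kappa\quad\text{for }z\in B_{16\kappa},\
\zeta\in\Sigma\setminus B_{1/2}.
\end{equation}

We have $\Om^1=(2\pi i\Phi)^{-n}N$, where
$N=(g\cdot d\zeta)\wedge(\sum\db g_j\wedge d\zeta_j)^{n-1}$. Let $N_k$ be the part
of $N$ of degree $k$ in $d\ov z$. It has degree $n-1-k$ in $d\ov\zeta$, and it is
the only part that contributes to $\cA F$ when $F$ is a $(0,k+1)$ form.

\begin{lemma}\label{type}
For every polynomial $P$ in one complex variable,
\[
N_q=0,\qquad\db_z\bigl(P(\Phi)N_{q-1}\bigr)=0,\qquad
\db_\zeta\bigl(P(\Phi)N_{q+1}\bigr)=0.
\]
\end{lemma}

\begin{proof}
In the convex case, $g$ and $\Phi$ are holomorphic in $z_j$ for $j\notin I$.
So $N$ and $\db_z(P(\Phi)N)$ contain only the $q-1$ differentials $d\ov z_j$ with
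$j\in I$. Therefore $N_q$, $N_{q+1}$ and $\db_z(P(\Phi)N_{q-1})$ vanish, since
they have degree at least $q$ in $d\ov z$.

In the concave case, $g$ and $\Phi$ are holomorphic in $\zeta_j$ for $j\notin I$,
so only $n-q-2$ of the $d\ov\zeta_j$ can occur. Therefore $N_{q-1}$, $N_q$ and
$\db_\zeta(P(\Phi)N_{q+1})$ vanish, since they have degree at least $n-q-1$ in
$d\ov\zeta$.
\end{proof}

Fix $\chi\in C_0^\infty(B_1)$ equal to $1$ on $B_{1/2}$. Fix
$\eta_0\in C^\infty(\rr)$ equal to $1$ on $(-\infty,1]$ and to $0$ on
$[2,\infty)$, and put $\eta=\eta_0(\rho_\del/\del)$.

\begin{prop}\label{formula}
Let $k\in\{q-1,q\}$, and let $f$ be a smooth closed $(0,k)$ form on
$E_\del:=B_1\cap\{\rho<3\del\}$. Set
\[
F=\chi\eta f,\qquad G=\chi\,\db\eta\wedge f,\qquad
G'=\eta\,\db\chi\wedge f,\qquad R=\cB G'-\cC\db G.
\]
Then $R$ is smooth and closed on the whole ball $B_{16\kappa}$, and
\begin{equation}\label{rep}
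f=\db(\cB F+\cC G)+R+\cA G\quad\text{on }B_{16\kappa}\cap\{\rho<\del/2\}.
\end{equation}
If $k=q$, then $\cA G=0$.
\end{prop}

\begin{proof}
By \eqref{moll}, the forms $F,G,G'$ are smooth with compact support in $E_\del$,
and $F=f$ on $B_{1/2}\cap\{\rho<\del/2\}$. We have $\db F=G+G'$ and
$\supp G\subset\Sigma$. In view of \eqref{RePhi}, we get \eqref{rep} by applying
\eqref{BM} to $F$ and \eqref{Kop} to $G$. The last assertion follows from $N_q=0$.

The form $\db G=-\db G'=\db\chi\wedge\db\eta\wedge f$ is supported in
$\Sigma\setminus B_{1/2}$. By \eqref{far}, $R$ is smooth on $B_{16\kappa}$. On this
ball $G'=0$. Applying \eqref{BM} to $G'$ and \eqref{Kop} to $\db G$, we get
\[
\db R=\cB\db G-\db\cC\db G=\cA\db G
=(2\pi i)^{-n}\int_\zeta\Phi^{-n}N_{k+1}\wedge\db G.
\]
If $k=q-1$, this vanishes because $N_q=0$. Let $k=q$. By Lemma~\ref{type} and
Stokes' theorem,
\[
\int_\zeta P(\Phi)N_{q+1}\wedge\db G=0
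\]
for every polynomial $P$. By \eqref{far}, $\Phi(z,\cdot)$ maps $\supp\db G$ into a
compact subset of $\{\RE t>0\}$. On such a set $t^{-n}$ is a uniform limit of
polynomials, so again $\db R=0$.
\end{proof}

\section{H\"older--Zygmund spaces and one-sided smoothing}\label{sec:spaces}

Let $\|f\|_{E,m}$ be the supremum over $E$ of the derivatives of $f$ of order at
most $m$. We omit $E$ when $E=\cc^n$. Let $\|f\|_{\Lip}$ be the sum of $\|f\|_0$
and the Lipschitz constant of $f$.

We use the standard description of $\La^s(\cc^n)$ as the real interpolation space
$(C^0,C^m)_{s/m,\infty}$, where $m>s>0$ and $m$ is an integer
\cite[Sect.~2.7.2]{Tr}. It says that the norm $|f|_s$ of $\La^s(\cc^n)$ is
equivalent to the infimum of those $M$ for which, for every $0<\del\leq1$, one can
write
\begin{equation}\label{K}
f=f'+f'',\qquad\|f'\|_0+\del^m\|f''\|_m\leq M\del^s.
\end{equation}
For an open set $E\subset\cc^n$, the space $\La^s(E)$ consists of the restrictions
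to $E$ of elements of $\La^s(\cc^n)$. Its norm $|\cdot|_{E,s}$ is the infimum of
the norms of the extensions. For $E\subset\cU$, we define $\La^s_{(0,k)}(E,V)$ in
the same way. Here the extensions are supported in a fixed compact neighborhood of
$\ov\cU$ and are measured in a fixed finite atlas. Put
$\La^\infty=\bigcap_s\La^s$. For a $C^2$ domain $D$ these are the spaces used in
\cite{G-aq}. In particular, $\La^s(D)=C^s(\ov D)$ when $s$ is not an integer, and
$\La^\infty(D)=C^\infty(\ov D)$. The inclusion $\La^{s+1/2}(D)\subset\La^s(D)$ is
compact.

For a function $K$ on $\cc^n$, write $K_\del(y)=\del^{-2n}K(y/\del)$.

\begin{lemma}\label{LP}
Let $0<s<m$, with $m$ an integer.
\begin{enumerate}
\item[(a)] If $K$ is a Schwartz function and $\int y^\alpha K=0$ for all
$|\alpha|\geq0$, then $\|K_\del*f\|_0\leq C_{K,s}\del^s|f|_s$ for $0<\del\leq1$.
\item[(b)] If $\|u_j\|_0+2^{-jm}\|u_j\|_m\leq M2^{-js}$ for all $j\geq0$, then
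$|\sum u_j|_s\lesssim M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Use \eqref{K}. We have $\|K_\del*f'\|_0\leq C_K\|f'\|_0$, and Taylor's formula
gives $\|K_\del*f''\|_0\leq C_{K,m}\del^m\|f''\|_m$.

(b) In \eqref{K}, let $f'$ be the sum of the $u_j$ with $2^{-j}<\del$, and let
$f''$ be the sum of the others.
\end{proof}

Consider the convex cone $\Gamma=\{y\colon\langle\nu,y\rangle\geq|y|/2\}$. By
\eqref{adm1},
\begin{equation}\label{cone}
\rho(z-y)\leq\rho(z)-\tfrac25|y|,\qquad z\in B_1,\ y\in\Gamma\cap B_1.
\end{equation}

\begin{lemma}\label{smooth}
There are convolution operators $S_0=0,S_1,S_2,\dots$ with smooth kernels such
that, with $\del=2^{-j}$, the kernel of $S_j$ is supported in
$\Gamma\cap\{20\del\leq|y|\leq\kappa/2\}$, and for all $m\geq0$ and $r>0$
\begin{gather}
\label{S1}\|S_jv\|_m\lesssim\del^{-m}\|v\|_0,\qquad
\|v-S_jv\|_0\lesssim\del\|v\|_{\Lip},\\
\label{S2}\|(S_{j+1}-S_j)f\|_0+\del\|(S_{j+1}-S_j)f\|_1\lesssim\del^r|f|_r.
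\end{gather}
Moreover, $S_jf\to f$ uniformly for $f\in\La^r(\cc^n)$.
\end{lemma}

\begin{proof}
By \cite[Ch.~VI, Sect.~3.2, Lemma~1]{St}, there is a continuous, rapidly
decreasing function $\psi$ on $[1,\infty)$ with $\int\psi=1$ and
$\int t^k\psi(t)\,dt=0$ for all integers $k\geq1$. Take $\phi^0\in C_0^\infty$
with integral $1$ and support in $\Gamma\cap\{|y|\geq20\}$. Then
\[
\phi=\int_1^\infty\psi(t)\,\phi^0_t\,dt
\]
is a Schwartz function supported in $\Gamma\cap\{|y|\geq20\}$. It satisfies
$\int\phi=1$ and $\int y^\alpha\phi=0$ for $|\alpha|>0$. Fix
$\theta\in C_0^\infty(B_{\kappa/2})$ equal to $1$ near $0$, and let $S_j$ have
kernel $\theta\phi_\del$. This kernel is zero for $j=0$.

Every derivative of $(1-\theta)\phi_\del$ has $L^1$ norm $O(\del^L)$ for all $L$.
So in proving the estimates we may replace $\theta\phi_\del$ by $\phi_\del$. Then
\eqref{S1} and the convergence are clear. Estimate \eqref{S2} is
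Lemma~\ref{LP}\,(a), applied to $K=\phi_{1/2}-\phi$ and to its first derivatives.
\end{proof}

\section{$\frac12$-gain estimate for a local solution operator}\label{sec:local}

All operators on functions act on forms coefficientwise. We first solve the
equation at a single scale.

\begin{prop}\label{onescale}
Let $0<\del\leq1$. There is a linear operator $T_\del$ with the following
property. If $f$ is a smooth closed $(0,q)$ form on $E_\del$ and
$M:=\|f\|_{E_\del,0}+\del\|f\|_{E_\del,1}<\infty$, then $T_\del f$ is a
$(0,q-1)$ form on $\cc^n$ satisfying
\[
\db T_\del f=f\quad\text{on }D_\rho\cap B_{2\kappa},\qquad
\|T_\del f\|_{\Lip}\lesssim\del^{-1/2}M.
\]
\end{prop}

\begin{proof}
We use Proposition~\ref{formula} with $k=q$. Note that
\[
\|F\|_0+\|G'\|_0\lesssim M,\qquad
\|F\|_1+\|G\|_0+\|\db G\|_0\lesssim M/\del.
\]
If $e$ is a unit vector with $\langle e,\nu\rangle\geq3/5$, then
$\langle\nabla\rho_\del,e\rangle\geq1/2$ on $B_1$. So every real line parallel to
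$e$ meets $\Sigma$ in a set of length at most $2\del$. In particular, $\Sigma$ has
volume $O(\del)$.

\smallskip
\noindent\emph{Step 1. The term $\cB F$.}
The operator $\cB$ is a convolution whose kernel is homogeneous of degree $1-2n$.
Split the kernel smoothly at $|w|=\del$. Differentiate $F$ in the inner part and
the kernel in the outer part. This gives
\[
\|\cB F\|_{B_1,1}\lesssim\del\|F\|_1+\log(2/\del)\|F\|_0\lesssim\del^{-1/2}M.
\]

\noindent\emph{Step 2. The term $\cC G$.}
We may assume $n\geq2$, since $\Om^{01}=0$ when $n=1$. By \eqref{moll} and
\eqref{leray}, $|g|+|\nabla g|\lesssim1$ and $|\nabla^2g|\lesssim\del^{-1/2}$.
Hence $|\nabla_z\Phi|\lesssim1$, and the coefficients of $\Om^{01}$ are sums of
terms
\begin{equation}\label{terms}
\frac{a(z,\zeta)}{|w|^{2j}\Phi^{n-j}},\qquad1\leq j<n,\quad|a|\lesssim|w|,\quad
|\nabla_za|\lesssim1+\del^{-1/2}|w|.
\end{equation}
Fix $z\in B_1$ with $\rho(z)\leq0$, and let $\zeta\in\Sigma$. By \eqref{RePhi},
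$\del+|w|^2\lesssim|\Phi|\lesssim|w|$. Thus the bound for $j=n-1$ dominates the
others, and
\[
|\Om^{01}|+|\nabla_z\Om^{01}|\lesssim
|w|^{3-2n}\bigl(|\Phi|^{-2}+\del^{-1/2}|\Phi|^{-1}\bigr).
\]
Let $e=\nabla\rho_\del(z)/|\nabla\rho_\del(z)|$. Write $w=(s+it)e+x$, where
$s,t\in\rr$ and $x$ is orthogonal to $e$ and $ie$. By \eqref{leray},
$\Phi=|\nabla\rho_\del(z)|(s+it)+O(|w|^2)$. Therefore
$\del+|x|^2+|t|\lesssim|\Phi|$. For fixed $(t,x)$, the variable $s$ ranges over a
set of length at most $2\del$. Using $|w|\geq|x|$ and polar coordinates in
$x\in\rr^{2n-2}$, with $\tau=|x|$, we obtain
\[
\int_\Sigma\bigl(|\Om^{01}|+|\nabla_z\Om^{01}|\bigr)\lesssim
\del\int_0^2\!\!\int_0^2\Bigl(\frac1{(\del+\tau^2+t)^2}
+\frac{\del^{-1/2}}{\tau^2+t}\Bigr)dt\,d\tau\lesssim\del^{1/2}.
\]
So $|\cC G(z)|+|\nabla\cC G(z)|\lesssim\del^{-1/2}M$.

\smallskip
\noindent\emph{Step 3. The remainder.}
Let $z\in B_{16\kappa}$ and $|\zeta|\geq1/2$. Then $\Om^0$ and $\nabla_z\Om^0$ are
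bounded. If also $\zeta\in\Sigma$, then \eqref{far} and \eqref{terms} show that
$\Om^{01}$ and $\nabla_z\Om^{01}$ are $O(\del^{-1/2})$. Since $G'$ and $\db G$ have
$L^1$ norm $O(M)$, we get $\|R\|_{B_{16\kappa},1}\lesssim\del^{-1/2}M$.

Fix $\theta\in C_0^\infty(B_{16\kappa})$ equal to $1$ on $B_{14\kappa}$. As $R$ is
closed, $\db(\theta R)=\db\theta\wedge R$. Let $\cA',\cC'$ be the operators
associated with the map $g=\ov\zeta$. For this map, $|\Phi|\geq\kappa^2$ when
$|z|<13\kappa$ and $|\zeta|\geq14\kappa$. Its kernel $\Om^1$ contains no $d\ov z$,
so the $(0,q)$ form $\cA'(\db\theta\wedge R)$ is zero. By \eqref{BM} and
\eqref{Kop}, the form
\[
v'=\cB(\theta R)+\cC'(\db\theta\wedge R)
\]
satisfies $\db v'=R$ on $B_{13\kappa}$, and
$\|v'\|_{B_{13\kappa},1}\lesssim\|R\|_{B_{16\kappa},1}$.

\smallskip
\noindent\emph{Step 4. Extension.}
The form $v=\cB F+\cC G+v'$ is smooth and solves $\db v=f$ on
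$B_{13\kappa}\cap\{\rho<\del/2\}$. At the points of this set where $\rho\leq0$, we
have shown that $|v|+|\nabla v|\lesssim\del^{-1/2}M$. Let
\[
\pi(z)=z-2\max\{\rho(z),0\}\,\nu.
\]
By \eqref{adm1} and $\rho(0)\leq\kappa$, the map $\pi$ is $4$-Lipschitz and sends
$B_{3\kappa}$ into $B_{12\kappa}\cap\{\rho\leq0\}$. It is the identity on $D_\rho$.
Fix $\theta'\in C_0^\infty(B_{3\kappa})$ equal to $1$ on $B_{2\kappa}$, and set
$T_\del f=\theta'\cdot(v\circ\pi)$, composing coefficientwise.
\end{proof}

We now sum over the scales.

\begin{thm}\label{local}
Let $\rho$ be admissible. There is a linear operator $T$, independent of $r$,
such that for every $r>0$ and every closed $(0,q)$ form $f\in\La^r(D_\rho)$, the
form $Tf$ is in $\La^{r+1/2}(\cc^n)$ and
\[
\db Tf=f\quad\text{on }D_\rho\cap B_\kappa,\qquad
|Tf|_{r+1/2}\leq C(n,c,r)\,|f|_{D_\rho,r}.
\]
\end{thm}

\begin{proof}
Let $\tilde f\in\La^r(\cc^n)$ be any extension of $f$. For $j\geq0$ put
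$\del=2^{-j}$ and $f_j=(S_{j+1}-S_j)\tilde f$. If $z\in E_\del$ and $y$ is in the
support of the kernel of $S_j$ or $S_{j+1}$, then $|y|\geq10\del$, and
$z-y\in D_\rho$ by \eqref{cone}. Hence $f_j|_{E_\del}$ is smooth and closed, and it
does not depend on the extension. By \eqref{S2} and Proposition~\ref{onescale},
the form $v_j=T_\del f_j$ satisfies
\[
\db v_j=f_j\quad\text{on }D_\rho\cap B_{2\kappa},\qquad
\|v_j\|_{\Lip}\lesssim\del^{r-1/2}|f|_{D_\rho,r}.
\]

The polynomial $p(t)=3t^2-2t^3$ satisfies $p(0)=0$, $p(1)=1$, and
\[
p(a)-p(b)=Q(a,b)(a-b),\qquad Q(a,b):=(2a+b)(1-a)+(a+2b)(1-b).
\]
The operators $S_j$ commute with each other. Define
\[
Q_j=Q(S_{j+1},S_j),\qquad Tf=\sum_{j\geq0}Q_jv_j.
\]
By \eqref{S1}, for every integer $m\geq0$,
\[
\|Q_jv_j\|_m\lesssim\del^{1-m}\|v_j\|_{\Lip}
\lesssim\del^{r+1/2-m}|f|_{D_\rho,r}.
\]
So the series converges uniformly, and Lemma~\ref{LP}\,(b) gives the estimate.

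The kernel of $Q_j$ is supported in $\Gamma\cap\ov{B_\kappa}$. By \eqref{cone},
$Q_jv$ on $D_\rho\cap B_\kappa$ involves only the values of $v$ on
$D_\rho\cap B_{2\kappa}$. Since $\db$ commutes with convolutions, on
$D_\rho\cap B_\kappa$ we have
\[
\db Tf=\sum_{j\geq0}Q_jf_j=\sum_{j\geq0}\bigl(p(S_{j+1})-p(S_j)\bigr)\tilde f
=\lim_{j\to\infty}p(S_j)\tilde f=f.
\]
The last equality holds because the $S_j$ are uniformly bounded on $C^0$ and
$S_j\tilde f\to\tilde f$ uniformly.
\end{proof}

\section{Proof of Theorem~\ref{main} via bumping}\label{sec:global}

We begin with an approximation lemma in degree $q-1$.

\begin{lemma}\label{runge}
Let $\rho$ be admissible and let $h\in\La^\infty(D_\rho)$ be a closed $(0,q-1)$
form. Then $h$ is a limit, in $\La^{1/2}(D_\rho\cap B_\kappa)$, of smooth closed
forms on $B_{16\kappa}$.
\end{lemma}

\begin{proof}
For $0<\del<1/4$, the translate $f(z)=h(z-4\del\nu)$ is smooth and closed on
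$E_\del$, by \eqref{adm1}. It tends to $h$ in $\La^{1/2}(D_\rho\cap B_\kappa)$ as
$\del\to0$. So it suffices to approximate $f$ for a fixed $\del$.

Apply Proposition~\ref{formula} with $k=q-1$. Choose a smooth function $\theta$
with compact support in $B_{16\kappa}\cap\{\rho<\del/2\}$ and equal to $1$ near
$\ov{B_\kappa}\cap\{\rho\leq0\}$. By Lemma~\ref{type}, for each polynomial $P$ the
form
\[
\db\bigl(\theta(\cB F+\cC G)\bigr)+R
+(2\pi i)^{-n}\int_\zeta P(\Phi)N_{q-1}\wedge G
\]
is smooth and closed on $B_{16\kappa}$. By \eqref{RePhi}, $\Phi$ maps
$\supp\theta\times\supp G$ into a compact subset of $\{\RE t>0\}$. Let $P$ tend to
$t^{-n}$ uniformly near this subset. By \eqref{rep}, the above forms tend to $f$
in the $C^1$ norm near $\ov{B_\kappa}\cap\{\rho\leq0\}$.
\end{proof}

We return to the manifold $X$ and the global defining function $\rho$. In an
admissible chart, Theorem~\ref{local} and Lemma~\ref{runge} apply to $V$-valued
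forms componentwise. For $0<r\leq\infty$, set
\[
Z^r(D)=\La^r_{(0,q)}(D,V)\cap\ker\db,\qquad
\cE(D)=\db\La^\infty_{(0,q-1)}(D,V)\subset Z^\infty(D).
\]

\begin{lemma}\label{riesz}
Let $D$ be a $C^2$ domain satisfying the condition $a_q$.
\begin{enumerate}
\item[(a)] There are a finite dimensional space $\cN\subset Z^\infty(D)$ and linear
operators
\[
\mathcal P\colon Z^r(D)\to\La^{r+1/2}_{(0,q-1)}(D,V),\qquad\Pi\colon Z^r(D)\to\cN,
\]
independent of $r\in(0,\infty)$ and bounded for each $r$, such that
$f=\db\mathcal Pf+\Pi f$.
\item[(b)] If $f\in Z^\infty(D)$ is a limit in $\La^{1/2}(D)$ of elements of
$\cE(D)$, then $f\in\cE(D)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take finitely many admissible charts $U_i$ and functions
$\chi_i\in C_0^\infty(U_i')$ with $\sum\chi_i=1$ on $\ov D$. Let $T^{(i)}$ be the
operator of Theorem~\ref{local} in $U_i$, and put
\[
\mathcal P_0f=\sum\chi_iT^{(i)}f,\qquad
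Kf=f-\db\mathcal P_0f=-\sum\db\chi_i\wedge T^{(i)}f.
\]
Then $K\colon Z^r\to Z^{r+1/2}$ is bounded, so $K$ is compact on the Banach space
$Z^r$. If $(1-K)^mf=0$, then $f$ is a linear combination of $Kf,\dots,K^mf$, and
by iteration $f\in Z^\infty$. Thus $\ker(1-K)^m$ does not depend on $r$.

By the Riesz theory of compact operators, for large $m$ the space
$\cN=\ker(1-K)^m$ is finite dimensional, $Z^r=\cN\oplus(1-K)^mZ^r$, the second
summand is closed, and $1-K$ has a bounded inverse $J$ on it. Let $\Pi$ be the
projection onto $\cN$. The second summands decrease as $r$ increases, so $\Pi$ and
$J$ do not depend on $r$. Take $\mathcal P=\mathcal P_0J(1-\Pi)$.

(b) Let $f_i\in\cE(D)$ tend to $f$. Then $\Pi f_i=f_i-\db\mathcal Pf_i$ lies in the
finite dimensional space $\cN\cap\cE(D)$. Hence so does its limit $\Pi f$, and
$f=\db\mathcal Pf+\Pi f\in\cE(D)$.
\end{proof}

\begin{lemma}\label{bump}
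Let $D$ and $\rho$ be as in Theorem~$\ref{main}$. There is $\e>0$ with the
following property. Suppose that $\rho''\leq\rho'$ and that both functions are
within $\e$ of $\rho$ in $C^2(\ov\cU)$. Then $D'=\{\rho'<0\}$ and
$D''=\{\rho''<0\}$ are $C^2$ domains satisfying the condition $a_q$, and the
following hold.
\begin{enumerate}
\item[(a)] Each $f\in Z^r(D')$ can be written on $D'$ as $f=\db u+\hat f$, where
$\hat f\in Z^r(D'')$ and
\[
|u|_{D',r+1/2}+|\hat f|_{D'',r}\leq C_r|f|_{D',r}.
\]
The maps $f\mapsto u$ and $f\mapsto\hat f$ are linear and independent of $r$, and
$C_r$ is independent of $\rho',\rho''$.
\item[(b)] If $f\in Z^\infty(D'')$ and $f|_{D'}\in\cE(D')$, then $f\in\cE(D'')$.
\end{enumerate}
\end{lemma}

\begin{proof}
At each point of $\ov D$ choose an admissible chart $U$, and then a second
admissible chart $W\Subset U'$. Select pairs $(U_k,W_k)$, $1\leq k\leq\ell$, so that
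the $W_k'$ cover $\ov D$. Take $\chi_k\in C_0^\infty(W_k')$ with $\chi_k\geq0$,
$\sum\chi_k\leq1$, and $\sum\chi_k=1$ near $\ov D$. Take
$\theta_k\in C_0^\infty(W_k')$ equal to $1$ near $\supp\chi_k$. Define
\[
\rho_k=\rho'+(\chi_1+\dots+\chi_k)(\rho''-\rho'),\qquad D_k=\{\rho_k<0\}.
\]
We have $\|\rho_k-\rho\|_{C^2}\leq C\e$. So for small $\e$, each $D_k$ is a $C^2$
domain satisfying the condition $a_q$, and Lemma~\ref{chart} applies to it in all
the selected charts. Moreover,
\[
D'=D_0\subset D_1\subset\dots\subset D_\ell=D'',\qquad
D_k\setminus D_{k-1}\subset\supp\chi_k.
\]
It suffices to prove (a) and (b) for one pair $D_{k-1}\subset D_k$. Write
$\theta=\theta_k$. Since $1-\theta$ and $\db\theta$ vanish near
$D_k\setminus D_{k-1}$, multiplication by either of them, followed by extension by
zero, maps $\La^r(D_{k-1})$ to $\La^r(D_k)$ with a bound depending only on $r$ and
$\theta$.

(a) Let $v=Tf$ be given by Theorem~\ref{local} for $D_{k-1}$ in the chart $W_k$.
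Put
\[
u=\theta v,\qquad\hat f=f-\db u=(1-\theta)f-\db\theta\wedge v.
\]
The form $\hat f$ is closed on $D_{k-1}$ and vanishes near $\supp\chi_k$. Its
extension by zero is closed on $D_k$ and has the required bound.

(b) Let $f\in Z^\infty(D_k)$, and suppose that $f=\db u$ on $D_{k-1}$ with
$u\in\La^\infty(D_{k-1})$. Theorem~\ref{local} for $D_k$ in the chart $U_k$ gives a
smooth form $v$ on $U_k$ with $\db v=f$ on $D_k\cap U_k'$. Then $h=u-v$ is closed
and of class $\La^\infty$ on $D_{k-1}\cap W_k$. By Lemma~\ref{runge}, there are
smooth closed forms $h_i$ near $\ov{W_k'}$ that tend to $h$ in
$\La^{1/2}(D_{k-1}\cap W_k')$. The forms
\[
u_i=(1-\theta)u+\theta(v+h_i)
\]
belong to $\La^\infty(D_k)$, and
\[
\db u_i-f=\db\theta\wedge(h_i-h)\to0\quad\text{in }\La^{1/2}(D_k).
\]
By Lemma~\ref{riesz}\,(b), $f\in\cE(D_k)$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{main}$]
Let $\e$ be as in Lemma~\ref{bump}. Put $\e_0=\e/2$ and
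$D^\pm=\{\rho<\pm\e_0\}$. Let $\mathcal P,\Pi,\cN$ be given by Lemma~\ref{riesz}
for the fixed domain $D^+$. On the finite dimensional space $\cN\cap\cE(D^+)$,
choose a linear map $L$ into $\La^\infty_{(0,q-1)}(D^+,V)$ with $\db Lf=f$.

Let $\widetilde D=\{\tilde\rho<0\}$, where $\|\tilde\rho-\rho\|_{C^2}<\e_0$. Then
$D^-\Subset\widetilde D\subset D^+$. Suppose that $f\in\La^r_{(0,q)}(\widetilde D,V)$
and $f=\db u_0$ with $u_0\in L^2_{loc}(\widetilde D)$. Lemma~\ref{bump}\,(a) for
$\widetilde D\subset D^+$ gives
\[
f=\db u+\hat f=\db(u+\mathcal P\hat f)+\Pi\hat f\quad\text{on }\widetilde D.
\]
So on $\widetilde D$ the smooth form $\Pi\hat f$ is $\db$ of a locally $L^2$ form.
By the Dolbeault isomorphism, smooth forms and currents have the same
$\db$-cohomology, since both give fine resolutions of the sheaf of holomorphic
sections of $V$ \cite[Ch.~IV, Sect.~6]{De}. Hence $\Pi\hat f$ has a smooth
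primitive on $\widetilde D$, and its restriction to $D^-$ lies in $\cE(D^-)$.
Lemma~\ref{bump}\,(b) for $D^-\subset D^+$ now shows that $\Pi\hat f\in\cE(D^+)$.
Define
\[
H_qf=\bigl(u+\mathcal P\hat f+L\Pi\hat f\bigr)\big|_{\widetilde D}.
\]
This operator is linear and independent of $r$, and $\db H_qf=f$. The operators
$\mathcal P,\Pi,L$ do not depend on $\tilde\rho$. Thus the estimate in
Lemma~\ref{bump}\,(a) gives
$|H_qf|_{\widetilde D,r+1/2}\leq C_r|f|_{\widetilde D,r}$, with $C_r$ independent of
$\tilde\rho$.
\end{proof}

\end{document}
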